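# The asymptotic number of $n$-ary quasigroups whose order is a power of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-ary quasigroup of order $k$ is a map $\Sigma^n\to\Sigma$, $|\Sigma|=k$, that is bijective in each argument. Let $Q(n,k)$ be the number of such maps. Call a quasigroup of order $2^a$ *dyadic* if its table splits into $2^n$ Latin subcubes of half the order, each of them splits in the same way, and so on down to single cells.

We prove that, for every fixed $a$ and $n\to\infty$, almost all $n$-ary quasigroups of order $2^a$ are dyadic, and
$$Q(n,2^a)\sim\prod_{j=1}^{a}\left(2\binom{2^j-1}{2^{j-1}}^{n+1}\right)^{2^{(a-j)n}}.$$
For every even order $k=2^am$ with $m$ odd, we determine $\log Q(n,k)$ up to $O(n(m/2)^n)$.

---

We find the asymptotics of $Q(n,k)$ when $k$ is a fixed power of two, and describe almost all quasigroups of such an order (Sections 2–7). The same argument gives the leading terms of $\log Q(n,k)$, and an approximate structure theorem, for all other even orders (Section 8).

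To our knowledge, an asymptotic formula was previously available only for $k\le4$. One has $Q(n,2)=2$ and $Q(n,3)=3\cdot2^n$. Potapov and Krotov proved that $Q(n,4)\sim3^{n+1}2^{2^n+1}$ [6]. They also characterized the quasigroups of order $4$ [3], and proposed the reducibility test of [2] as a tool for larger orders. It is known that $\log_2Q(n,k)\ge(k/2)^n$ for even $k$ [4], and that $\log_2Q(n,k)\le c_k(k-2)^n$ for $k\ge5$ [7]. The inequality of Linial and Luria [5], although aimed at fixed $n$, holds for all parameters and readily gives $\log_2Q(n,k)\le(k-1)(k/2)^n$.

Our proof uses the entropy method of Radhakrishnan [8], with the random lexicographic order of [5]. From [4] we take the switching of subquasigroups, and from [7] the fact that the last two layers of a quasigroup are determined up to switching connected components. The lists in Section 4 act as containers, in the sense that goes back to [1].

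## 1. Definitions

Throughout, $|\Sigma|=k$ is fixed and even, and $n$ is large. Logarithms are binary, and implied constants depend only on $k$. Elements of $\Sigma^n$ are *cells*, with the Hamming distance. Replacing $x_i$ by $p$ in a cell $x$ gives the cell $x[i\to p]$. These cells form the *$i$-line* through $x$, on which $x[i\to p]$ has *position* $p$. An *$n$-quasigroup* is a map $f:\Sigma^n\to\Sigma$ that is bijective on every line.

**Definition 1.** A *tile of order $s$* is a box $P_1\times\dots\times P_n$ together with a *label* $A$, where the *sides* $P_i$ and the label are $s$-subsets of $\Sigma$. It is a *block* of $f$ if $f$ maps the box into $A$.

A block can be refilled by any quasigroup with the same sides and label. Two blocks with a common cell intersect in a block, whose label is the intersection of their labels. Hence distinct blocks with the same label are disjoint, and distinct blocks of order $2s$ can intersect only in a block of order at most $s$.

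**Definition 2.** Let $P_i^0,P_i^1$ be disjoint $s$-sets for each $i=0,\dots,n$. The tiles $K_e$, $e\in\{0,1\}^n$, with sides $P_i^{e_i}$ and label $P_0^{|e|\bmod2}$ form a *pattern* $K$. The distance between $K_e$ and $K_{e'}$ is that between $e$ and $e'$. The *hull* of $K$ is the tile of order $2s$ with sides $P_i^0\cup P_i^1$ and label $P_0^0\cup P_0^1$.

The number of patterns with a given hull is
$$w_s=2\binom{2s-1}{s}^{n+1}.$$

**Definition 3.** Every block of order $1$ is *dyadic*. A block of order $2s$ is *dyadic* if it is the hull of a pattern of dyadic blocks. A quasigroup is dyadic if its whole table is a dyadic block. Put
$$W_1=1,\qquad W_{2s}=w_sW_s^{2^n}.$$

For order $4$, the dyadic quasigroups are the semilinear ones of [6]. From now on, $s$ is a power of two dividing $k$.

**Definition 4.** A *frame* $X$ of order $s$ is a set of disjoint tiles of order $s$ such that any two tiles meeting a common line have disjoint labels. We write $X(x)$ for the label of the tile containing $x$. If there is no such tile, then $x$ is a *hole* and $X(x)=\emptyset$. A cell is *clean* if there is no hole within distance $2$ of it.

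The following facts are immediate.

- **(F1)** Two cells on a line whose labels intersect lie in the same tile. So, if distinct tiles with intersecting labels meet a common two-dimensional face, their sides in each of its two directions are disjoint.
- **(F2)** If $i\neq j$ and the cells $x[i\to p]$, $x[j\to q]$, $x[i\to p][j\to q]$ have the same nonempty label, then $x$ has this label too.
- **(F3)** A line contains either no holes or at least $s$ holes. In the first case the labels on it partition $\Sigma$.

**Definition 5.** For a quasigroup $f$, let $X_1$ be the set of its blocks of order $1$. Let $X_{2s}$ consist of those hulls of patterns contained in $X_s$ that meet no other dyadic block of order $2s$. Put $t_s=(k/s)^n-|X_s|$.

Thus $X_s$ is a frame with $s^nt_s$ holes, and $t_1=0$. A dyadic block of order $s$ that is not in $X_s$ consists of holes of $X_s$.

**Definition 6.** Put $r_1=0$ and $r_{2s}=(r_s+1)\lceil\log n\rceil^2$. Let $\omega_s$ consist of a uniformly random order of the $n$ directions (from *low* to *high*) and, independently for each direction, a uniformly random order of $\Sigma$. Cells are compared lexicographically, with higher directions more significant.

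Let $R_s$ be the set of the $r_s$ highest directions. A coordinate $x_i$ is *late* if $i\in R_s$ and $x_i$ is one of the last $s$ positions in direction $i$. Let $Z_s$ be the set of cells with at most one late coordinate. For $s<k$, the *sketch* $\mathcal S_s$ is the restriction of the map $x\mapsto X_s(x)$ to $Z_s$. The sketch $\mathcal S_k$ is empty.

Note that $\mathcal S_1$ is $f$ itself. We say that $x$ is *first in* a set of positions of direction $j$ if $x_j$ is the first element of that set.

## 2. Main results

The lower bound is given by the following lemma, proved in Section 3.

**Lemma 1.** *For a fixed power of two $q$, the number of dyadic $n$-quasigroups of order $q$ lies between $(1-e^{-\Omega(2^n)})W_q$ and $W_q$.*

For the upper bound, let $f$ be a uniformly random $n$-quasigroup of order $k$. Let $\omega$ be the collection of all the $\omega_s$, chosen independently of each other and of $f$. Write $H$ for entropy, and put $\theta=1-2^{-k}$. Sections 4–7 prove the following.

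**Lemma 2.** (a) *If $2s$ divides $k$, then*
$$H(\mathcal S_s\mid\mathcal S_{2s},\omega)\le\Big(\frac k{2s}\Big)^n\log w_s-n^{-r_s-4}\,\mathbb Et_{2s}+n^5\theta^{r_s}\,\mathbb Et_s+O(2^{-n}).$$
(b) *If $2\le s<k$, then $H(\mathcal S_s\mid\omega)\le O(n)(k/2s)^n+n^5\theta^{r_s}\,\mathbb Et_s$.*

The holes of $X_{2s}$ cost entropy at one level and save entropy at the level below. The saving is the larger of the two, since
$$n^5\theta^{r_{2s}}\le\tfrac12n^{-r_s-4}.\tag{1}$$
Let $q$ be the largest power of two dividing $k$. We have $\log Q(n,k)=H(\mathcal S_1\mid\omega)$. The chain rule, Lemma 2(a) and (1) therefore give
$$\log Q(n,k)\le(k/q)^n\log W_q+H(\mathcal S_q\mid\omega)-n^{-r_{q/2}-4}\,\mathbb Et_q+O(2^{-n}).\tag{2}$$
If $k=q$, then $\mathcal S_q$ is empty. Together with Lemma 1, this proves the main result.

**Theorem 1.** *Let $k\ge 2$ be a fixed power of two. Then*
$$Q(n,k)=(1+O(2^{-n}))\,W_k,$$
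*and all but an $O(2^{-n})$ fraction of the $n$-quasigroups of order $k$ are dyadic.*

For $k=4$ this recovers the formula of [6]. The first new cases are
$$Q(n,8)\sim2\cdot35^{\,n+1}\big(3^{n+1}2^{2^n+1}\big)^{2^n},\qquad Q(n,16)\sim2\cdot6435^{\,n+1}\,W_8^{2^n}.$$

## 3. Proof of Lemma 1

Let $V_s$ be the number of dyadic quasigroups of order $s$. Every dyadic quasigroup of order $2s$ is obtained by choosing a pattern $K$ and filling its tiles with dyadic blocks. Hence $V_{2s}\le w_sV_s^{2^n}$.

Suppose that the tiles of another pattern $K'$ are also blocks of the result. Then $K$ and $K'$ have different pairs of labels, so each label of $K$ meets both labels of $K'$. Fix one cell in each tile of $K$. In a uniformly random filling, the values at these cells are independent and uniform on the labels. Each is compatible with $K'$ with probability at most $1-1/s$. Therefore
$$V_{2s}\ge w_sV_s^{2^n}\big(1-w_s(1-1/s)^{2^n}\big).$$
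Since $w_s=2^{O(n)}$, the lemma follows by induction. ∎

## 4. Proof of Lemma 2

In Sections 4–7 we fix $s<k$ and write $X,r,R,Z$ for $X_s,r_s,R_s,Z_s$. Put
$$u=(2s)^{-n},\qquad\varepsilon=\exp(-n^{1/10}).$$

**(I) Lists.** In case (b), put $U(x)=\Sigma$ for all $x$. Do the same if $2s=k$.

Otherwise, call a tile of $X_{2s}$ *visible* if it has a cell with no late coordinate with respect to $\omega_{2s}$. All lines through such a cell lie in $Z_{2s}$, so $\mathcal S_{2s}$ determines the visible tiles. Let the *list* $U(x)$ be the set of values $g(x)$, over all quasigroups $g$ for which every visible tile is a block. If this set has fewer than $2s$ symbols, enlarge it to size $2s$ by a fixed rule.

Each tile of $X$ lies inside a tile of $X_{2s}$ or is disjoint from all of them. Refilling it shows that $X(x)\subseteq U(x)$. Call $x$ *certified* if $|U(x)|=2s$.

**Proposition 1.** *In case (a), at most $k^{r_{2s}}(2s)^nt_{2s}$ cells are uncertified.*

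*Proof.* Assume $2s<k$. Let $F$ be a face spanned by the directions of $R_{2s}$ that contains no hole of $X_{2s}$, and let $g$ be as above. It suffices to show that $g(x)\in X_{2s}(x)$ for all $x\in F$.

Take a counterexample $x$ with the fewest late coordinates, and let $x_i$ be late. Another tile on the $i$-line through $x$ has $g(x)$ in its label. On the cells of that tile in this line, $g$ omits the value $g(x)$. So one of these cells, $x'$, is also a counterexample. By minimality, $x'_i$ is late.

Thus the $i$th side of the tile of $x$ misses a late position, and so contains a position that is not late. This holds for every late coordinate of $x$. Hence the tile of $x$ is visible, a contradiction. ∎

**(II) Prediction.** From now on, all orders are those of $\omega_s$. The *past* of $x$ is the set of cells of $Z$ that precede $x$. A *rule* assigns to each $x\in Z$ a probability distribution $p_x$ for $X(x)$, using only $\omega_s$, the lists, and the values of $X$ on the past of $x$. The *cost* of $x$ is
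$$c(x)=\min\{-\log p_x(X(x)),\,2kn\}\quad(x\in Z),\qquad c(x)=0\quad(x\notin Z).$$
Mix each $p_x$ with the uniform distribution, giving the latter weight $k^{-2n}$. By the chain rule and Gibbs' inequality, the entropy in either part of Lemma 2 is then at most
$$\mathbb E\sum_xc(x)+O(2^{-n}).\tag{3}$$

Let $x$ lie in a tile $T$ of a pattern $K$.

- $x$ and $T$ are *central* in $K$ if all tiles of $K$ within distance $1$ of $T$ belong to $X$.
- $x$ is *deep* in $K$ if all tiles of $K$ within distance $n-2r-2$ of $T$ belong to $X$.
- $K$ is *holey* if at least $s^{n-2r-2}$ non-clean cells are adjacent to cells central in $K$.

A pattern is determined by a central cell and its other label. So each cell is central in at most $2^k$ patterns. There are $O(n^2)s^nt_s$ non-clean cells, and hence $O(n^3k^{2r})t_s$ holey patterns.

The next lemma is proved in Sections 5–7.

**Lemma 3.** *There is a rule with the following property. Fix $f$ and the lists, and take expectations over $\omega_s$. Then $c=c'+c''$, where*
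$$\sum_x\mathbb Ec''(x)=\begin{cases}O(\varepsilon k^{r_2})\,t_2,&s=1,\\ O(n^4r\theta^r)\,t_s,&s\ge2,\end{cases}$$
*$c'$ vanishes on non-clean cells, and every clean cell $x$ satisfies* (A) *or* (B):

(A) *$\mathbb Ec'(x)\le u(\log w_s-n^{-r-3})$.*

(B) *$x$ is deep in a pattern or lies in a holey pattern. Moreover, $\mathbb Ec'(x)\le u\log w_s$ if $x$ is certified, and $\mathbb Ec'(x)\le u(\log w_s+\varepsilon)$ otherwise.*

Lemma 2(b) follows at once from (3). In the rest of this section we treat case (a).

**(III) Counting the holes of $X_{2s}$.** Let $\tau$ be $u$ times the number of clean cells that satisfy (A).

**Proposition 2.** $\mathbb Et_{2s}=O\big(\mathbb E\tau+n^3k^{2r}\,\mathbb Et_s+2^{-n}\big)$.

*Proof.* Let $\beta$ be $u$ times the number of cells that are non-clean, satisfy (A), or lie in a holey pattern. Then $\beta\le\tau+O(n^3k^{2r})t_s$. Every other cell is deep in some pattern.

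Call a pattern *complete* if it is contained in $X$. Call it *spoilt* if between $1$ and $n^{2r+2}$ of its tiles are missing from $X$. A pattern with a deep cell is complete or spoilt. In a spoilt pattern, at most $n^{2r+2}$ tiles contain deep cells, and at most $(n+1)n^{2r+2}$ tiles are not central.

Let $N$ be the number of spoilt patterns, and $M$ the number of complete patterns whose hull is not in $X_{2s}$. Then
$$t_{2s}\le\beta+N+M.\tag{4}$$

(\*) *With probability $1-\exp(-\Omega(2^{n/2}))$, every spoilt pattern has at most $2^{n/2}$ central tiles that belong to complete patterns.*

Suppose that a central tile $T$ of a spoilt pattern $K$ belongs to a complete pattern $K'$. The other labels of $K$ and $K'$ are different and occur on a common line, so they are disjoint. Hence the hull of $K'$ is a block that misses the neighbours of $T$ in $K$. Being a box, it meets no tile of $K$ except $T$.

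So, if the claim fails for $K$, there is a $2s$-set $U'$ such that at least $2^{n/2-k}$ blocks with label $U'$ each contain a tile of $K$. Fix $K$ and $U'$. Condition on the set of blocks with label $U'$, and on $f$ outside them. These blocks are disjoint, and their fillings are independent and uniform.

In each of these blocks that contains the box of a tile of $K$, fix one such tile and one of its cells. The value at that cell lies outside the label of the tile with probability at least $1/2$. For $K$ to be spoilt, at most $n^{2r+2}$ of these independent events may occur. Chernoff's bound and a union bound over the $2^{O(n)}$ pairs $(K,U')$ prove (\*).

On the event in (\*), at least half of the cells of each spoilt pattern are central in it and lie in no complete pattern. Each such cell is counted in $\beta$ or is deep in a spoilt pattern. Therefore
$$\tfrac12N(2s)^n\le2^k\big(\beta(2s)^n+Nn^{2r+2}s^n\big),$$
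and $N=O(\beta)$. Since always $N\le2^{O(n)}$, we get $\mathbb EN=O(\mathbb E\beta+2^{-n})$.

(\*\*) *$\mathbb EM\le\mathbb EN+O(n)\,\mathbb Et_s$.*

Let $K$ be counted in $M$. Its hull meets another dyadic block $Y$ of order $2s$. Some dyadic block of order $s$ inside $Y$ meets a tile $T$ of $K$, and so equals $T$ by Definition 5. The hull of $K$ therefore intersects $Y$ in exactly $T$.

Let $T$ and $Y$ have labels $A$ and $A\cup A'$. On $Y$, exchange $A$ and $A'$ by a bijection fixed in advance for this pair. In the resulting quasigroup $f'$, the tile $T$ is not a block, while the other tiles of $K$ remain dyadic blocks. From $(f',K)$ we recover in turn $T$, $A'$, $Y$ and $f$.

Hence $\mathbb EM$ is at most the expected number of patterns in which one tile is not a block and all the others are dyadic blocks. Such a pattern is spoilt, or contains a dyadic block $T_1\notin X$.

There are at most $2^kt_s$ blocks $T_1$, because they consist of holes and those with equal labels are disjoint. Each occurs in $O(n)$ of these patterns. Indeed, within distance $1$ of a fixed cell of $T_1$ there is a cell $y$ whose tile in the pattern is at distance at least $2$ from the non-block. The pattern is determined by its two labels and by the values of $f$ on the lines through $y$. This proves (\*\*), and (4) gives the proposition. ∎

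**(IV) Conclusion.** By (3), Lemma 3 and Proposition 1, the entropy in Lemma 2(a) is at most
$$(k/2s)^n\log w_s-n^{-r-3}\,\mathbb E\tau+O(\varepsilon k^{r_{2s}})\,\mathbb Et_{2s}+O(n^4r\theta^r)\,\mathbb Et_s+O(2^{-n}).$$
By Proposition 2,
$$n^{-r-3}\,\mathbb E\tau\ge\Omega(n^{-r-3})\,\mathbb Et_{2s}-O\big((k^2/n)^r\big)\,\mathbb Et_s-O(2^{-n}).$$
Both $r$ and $r_{2s}$ are bounded by a power of $\log n$, so $\varepsilon k^{r_{2s}}=o(n^{-r-4})$. Lemma 2(a) follows. ∎

## 5. Switching in the last two layers

A *continuation* at $x\in Z$ is a frame $Y$ of order $s$ such that $Y$ agrees with $X$ on the past of $x$, the cell $x$ is clean in $Y$, and $Y(x)\subseteq U(x)$. For $s=1$ we also require that $Y$ has no holes and that $Y(y)\subseteq U(y)$ for all $y$.

A label is *viable* at $x$ if it equals $Y(x)$ for some continuation $Y$. A rule can compute the viable labels. If $x$ is clean, then $X(x)$ is viable.

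**Proposition 3.** *Let a clean cell $x$ be central but not deep in a pattern $K$ that is not holey. Index $K$ so that $x\in K_0$, and put $P_j=P_j^0$, $Q_j=P_j^1$. There are a direction $t$, an event $\mathcal A$ on the order of the directions with probability at least $n^{-r-2}$, and an event $\mathcal B$ on the orders of $\Sigma$ with probability $\Omega(u)$, such that:*

- *on $\mathcal B$, the cell $x$ is first in $P_j\cup Q_j$ for all $j\ne t$, and the last two positions of direction $t$ are $x_t$ followed by an element of $Q_t$;*
- *on $\mathcal A\cap\mathcal B$, we have $x\in Z$, and $X(x)$ is the only viable label.*

*Proof.* Choose $K_e\notin X$ with $d=|e|$ minimal. Then $2\le d\le n-2r-2$. Choose $j$ with $e_j=1$, and obtain $e'$ from $e$ by making this coordinate zero. Among the directions where $e$ vanishes, choose two disjoint sets $I_1,I_2$ of size $r+1$.

There are $s^{n-2r-2}$ cells of $K_{e'}$ that agree with $x$ on $I_1\cup I_2$. Each is adjacent to a central cell of $K$, lying in a tile of weight $d-2$. As $K$ is not holey, one of these cells, $y$, is clean.

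Fix $I\in\{I_1,I_2\}$, a direction $t\in I$, and $b\in Q_t$. Call the directions outside $I$ *inner*. Let $F$ be the set of cells that agree with $x$ on $I\setminus\{t\}$. Consider the two layers of $F$ with $t$-coordinates $x_t$ and $b$. For a cell $z$ in one layer, let $\bar z$ be the cell of the other layer on the same $t$-line. Let $\mathcal Y$ be the set of frames of order $s$ (without holes if $s=1$) that agree with $X$ on the rest of $F$ and differ from $X$ at $x$.

Suppose that a tile $T\in X$ meets exactly one of the two layers. In each $Y\in\mathcal Y$ it has a counterpart with the same label and inner sides, which also meets exactly one of the layers. For $s\ge2$ this is forced by the cells of $T$ in the rest of $F$. For $s=1$ it is forced by the absence of holes. Say that $T$ *moves* if its counterpart meets the opposite layer for every $Y\in\mathcal Y$. In particular, $K_0$ moves.

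(\*) *Let $T$ move, and let $z\in T$ lie in one of the two layers. A tile $T'\in X$ moves if it contains $\bar z$, or if it meets an inner line through $\bar z$ and its label intersects that of $T$.*

Indeed, $T'\ne T$. By disjointness in the first case and (F1) in the second, $T'$ misses the layer of $z$. If $T'$ stayed in its layer in some $Y$, then $T$ and $T'$ would have the same counterpart. They would then have equal labels and meet a common $t$-line, contrary to (F1).

Follow a shortest path from $K_0$ to $K_{e'}$. Each tile on it before $K_{e'}$ has its neighbour in direction $t$ in $X$, by the minimality of $d$. Applying (\*) twice at each step, we see that $K_{e'}$ moves. So the tile containing $\bar y$ moves. Let $L$ be its label. Every tile that meets an inner line through $y$, and whose label intersects $L$, moves as well.

(\*\*) *For at least one choice of $I$, some moving tile has a side, in an inner direction $l$, that is not contained in $P_l\cup Q_l$.*

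Suppose not. The $l$-line through $y$ has no holes. So, for each inner $l$, the half of $P_l\cup Q_l$ not containing $y_l$ is occupied on this line by a single tile $T_l$ with label $L$. Taking $l$ with $e'_l=1$, we see that $L$ is the label of $K_e$.

For inner $l\ne j$, the $l$th sides of $T_j$ and $T_l$ are disjoint by (F1). So the $l$th side of $T_j$ is the half containing $y_l$. Thus $T_j$ agrees with $K_e$ in its label and in all inner directions. The tile $T_j$ is the same for both choices of $I$, and every direction is inner for one of them. Hence $T_j=K_e$, a contradiction.

Fix $I$ and $l$ as in (\*\*). We obtain a cell $y^*$ in the layer of $x$ such that $y^*_l\notin P_l\cup Q_l$ and every $Y\in\mathcal Y$ differs from $X$ at $y^*$.

Let $\mathcal A$ be the event that $R=I\setminus\{t\}$ and that the next highest directions are $t$ and then $l$. Let $\mathcal B$ be the event that:

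- $x$ is first in $P_i\cup Q_i$ for all $i\ne t$;
- direction $t$ ends with $x_t,b$;
- $y_l^*$ precedes $x_l$.

These events have the stated probabilities. On $\mathcal A\cap\mathcal B$ we have $F\subseteq Z$. The past of $x$ contains $y^*$ and all of $F$ outside the two layers. So no continuation differs from $X$ at $x$. ∎

We need two more terms. A cell $y$ *sees* a symbol in direction $j$ if the symbol occurs in the label of a cell preceding $y$ on its $j$-line. It sees a label if it sees one of its symbols. To *favour* one of several viable labels is to give it probability $1-1/n$ and to divide the rest equally among the others.

## 6. Proof of Lemma 3, case $s=1$

Here labels are symbols, all cells are clean, $u=2^{-n}$ and $\log w_1=1$. Put $D=\lceil n^{1/4}\rceil$.

For $v\ne f(x)$, let $x_j^v$ be the position of $v$ on the $j$-line through $x$. Let $C_I(x,v)$ be the cube of cells obtained from $x$ by replacing $x_j$ with $x_j^v$ for some of the $j\in I$. A set of cells is *$\{v,w\}$-valued* if $f(y)\in\{v,w\}\subseteq U(y)$ at each of its cells $y$.

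**The rule.** Suppose that $x$ sees $w$ in at least $D$ directions, and let $I_w$ consist of the lowest $D$ of them. We say that $w$ *suggests* a viable symbol $v$ if $C_{I_w}(x,w)\setminus\{x\}$ is $\{v,w\}$-valued. If $x$ is uncertified, has several viable symbols, and some symbol is suggested, favour a suggested symbol. Otherwise use the uniform distribution on the viable symbols.

A *mistake* occurs at $x$ if there are several viable symbols and a symbol other than $f(x)$ is suggested. At an uncertified cell with a mistake, put $c''=c$. Elsewhere put $c''=0$.

For $v\ne f(x)$, let $\mathcal E(v)$ be the event that $x$ sees $v$ in no direction. It has probability $u$, and it is necessary for $v$ to be viable. Given $\mathcal E(v)$, any third symbol $w$ is seen in each direction independently with probability $1/3$. So $I_w$ is defined with probability $1-e^{-\Omega(n)}$, and is then a uniformly random $D$-set.

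**Mistakes.** Fix a $D$-set $I$ and symbols $v,w$. Consider the cells $x$ with $f(x)\notin\{v,w\}$ for which $C_I(x,w)\setminus\{x\}$ is $\{v,w\}$-valued.

Every cell of this punctured cube is uncertified or is a hole of $X_2$. Otherwise it would lie in a block with label $\{v,w\}$, and that block would contain the whole punctured cube, and hence $x$. Also, any of the $2^D-D-1$ cells of the cube at distance at least $2$ from $x$ determines the cube, and hence $x$.

By Proposition 1, there are therefore $O(2^{-D}k^{r_2}2^nt_2)$ such cells $x$. A mistake requires one of the events $\mathcal E(v')$. Averaging over $I$ gives
$$\sum_x\mathbb Ec''(x)=O(n2^{-D}k^{r_2})\,t_2=O(\varepsilon k^{r_2})\,t_2.$$

**The main cost.** Call $v\ne f(x)$ *good* if $C_I(x,v)$ is $\{f(x),v\}$-valued for all but an $n^{-1/4}$ fraction of the $D$-sets $I$.

(\*) *A symbol $v\neq f(x)$ that is not good is viable with probability at most $u\exp(-\Omega(n^{1/2}))$.*

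Let $J$ be the set of directions $j$ whose order ends with $x_j,x_j^v$. Let $g$ be a continuation with $g(x)=v$. We claim that $\{f(y),g(y)\}=\{f(x),v\}$ for all $y\in C_J(x,v)$.

Add the directions of $J$ from lowest to highest. When $j$ is added, $f$ and $g$ agree on the first $k-2$ cells of the $j$-line through any cell already treated. They differ at that cell, so their values are interchanged at the last one. This proves the claim, and so $C_J(x,v)$ is $\{f(x),v\}$-valued.

Given $\mathcal E(v)$, the directions belong to $J$ independently with the same constant probability. Except with probability $e^{-\Omega(n)}$, we can therefore generate $J$ so that it contains $\Omega(n/D)$ independent uniform $D$-sets. They all give $\{f(x),v\}$-valued cubes with probability at most $(1-n^{-1/4})^{\Omega(n/D)}$. This proves (\*).

Suppose that $x$ is uncertified and has at least two good symbols. For each $v\ne f(x)$, choose a good $w\ne v$. Given $\mathcal E(v)$, the symbol $w$ suggests $f(x)$ with probability $1-O(n^{-1/4})$, and then $c'(x)=O(1/n)$. Hence $\mathbb Ec'(x)=O(n^{-1/4})u$, and (A) holds.

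In the remaining cases there is a symbol $v$ such that only $f(x)$ and $v$ can be viable. For a certified cell this always holds. For an uncertified cell it holds outside an event of probability $u\exp(-\Omega(n^{1/2}))$. Whenever it holds, $c'(x)\le\mathbf 1_{\mathcal E(v)}$, which gives the cost bounds in (B).

The cell $x$ is central in the pattern with sides $\{x_j\},\{x_j^v\}$ and labels $f(x),v$. If $x$ is deep in it, then (B) holds. Otherwise Proposition 3 gives a subevent of $\mathcal E(v)$, of probability $\Omega(n^{-2})u$, on which the cost is zero. Then (A) holds. ∎

## 7. Proof of Lemma 3, case $s\ge2$

Put $D=\lceil n^{1/4}\rceil$ and $h=\log\binom{2s-1}{s}>0$, so that $\log w_s=(n+1)h+1$. Let $I$ be the set of the $D$ lowest directions.

**(I) The rule.** If (F2), applied to three cells in the past, forces $X(x)$, predict that value with certainty. Otherwise, if no label is viable, predict a hole with certainty.

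In the remaining cases, each viable label is seen from $x$ in at most one direction, since otherwise (F2) would apply. By (F1), a viable label that is seen is the label of the cell where it is seen, and it is disjoint from all other viable labels.

We use the uniform distribution on the viable labels, unless there are exactly two of them, $L_1$ and $L_2$, and at least one is seen. In that situation there are two possibilities.

*Mixed cell.* The labels are seen in two different directions. Let $z_\nu$ be the first cell with label $L_\nu$ on the line where $L_\nu$ is seen. Favour $L_1$ if $z_1$ sees $L_2$ in more directions than $z_2$ sees $L_1$. Otherwise favour $L_2$.

*Simple cell of direction $i$.* Neither label is seen outside direction $i$. Let $a_\nu$ be the number of cells with label $L_\nu$ that precede $x$ on its $i$-line. By *default*, give $L_\nu$ the probability $(s-a_\nu)/(2s-a_1-a_2)$.

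If $x$ is uncertified and $i\notin I$, the default may be overridden. Let $z$ be the first cell on the $i$-line with label $L_1$ or $L_2$. A *model* is a cell $y$ that precedes $x$ on a line through $x$ in a direction outside $I\cup\{i\}$, and whose tile has the same sides as the tile of $z$ in all directions of $I$. These sides can be read from the past.

If models exist, take the first one in an enumeration of $\Sigma^n$ fixed in advance. Favour $X(z)$ if $X(y[i\to z_i])=X(y)$, and favour the other label otherwise. We call this *copying*.

**(II) Non-clean cells.** Let $c''=c$ on these cells, and $c''=0$ elsewhere. A cell in a tile has positive cost only if it is first in all but at most one side of the tile. A hole has positive cost only if it is the first hole on each of its lines. By (F3), in both cases the cell must be first in a prescribed $s$-set in all directions but at most one.

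In a direction of $R$, the probability of being first in a given $s$-set without being late is at most $\theta/s$. So the cost is positive with probability $O(nr)s^{-n}\theta^r$. The cost is $O(n)$, and there are $O(n^2)s^nt_s$ non-clean cells. This gives the required bound on $c''$.

**(III) Good symbols.** Fix a clean cell $x$, whose tile has sides $P_j$ and label $A$. Its cost is always $O(\log n)$. Statements about viability below refer to the case $x\in Z$.

For a symbol $v\notin A$, let $T_j$ be the tile on the $j$-line through $x$ whose label contains $v$. Let $Q_j$ be its $j$th side, and $P_{jl}$ its $l$th side for $l\ne j$. Then $x_l\in P_{jl}$, and $P_{jl}\cap Q_l=\emptyset$ by (F1).

Call $(j,l)$ a *flaw* of $v$ if $P_{jl}\ne P_l$. In that case $P_{jl}$ has an element outside $P_l\cup Q_l$. Call $j$ *heavy* if there are more than $D$ flaws $(j,l)$. Call $v$ *good* if at most $D$ directions are heavy. Let $G$ be the set of good symbols in $U(x)\setminus A$.

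(\*) *If $v$ lies in a viable label and $j\notin R$, then $x$ is first in $P_{jl}$ for all but at most one of the directions $l$ higher than $j$.*

Otherwise (F2) forces every continuation to keep the labels of the $s$ cells $x[j\to q]$, $q\in Q_j$. Then $v$ cannot also occur at $x$.

(\*\*) *Outside an event of probability $ue^{-\Omega(D)}$, the viable labels lie in $A\cup G$ and together contain at most $2s$ symbols.*

When several labels are viable, each of their symbols is seen in at most one direction. A set of more than $2s$ symbols that contains $A$ occupies at least $3s$ positions on every line through $x$. So it is the union of the viable labels with probability at most $n^{O(1)}(3s)^{-n}$.

Now let $v$ not be good. If $v$ lies in a viable label, then $x$ is first in $P_l\cup Q_l$ for all but at most two $l$. For any order of the directions, this has probability $O(n^2)u$.

Except with probability $e^{-\Omega(D)}$, some heavy $j$ lies in the lowest quarter of the directions and has at least $D/2$ flaws $(j,l)$ with $l$ higher than $j$. By (\*), for all but at most three of these $l$, the cell $x$ must be first in $P_l\cup Q_l\cup P_{jl}$. This set has more than $2s$ elements. The probability is then at most $O(n^3)\big(\frac{2s}{2s+1}\big)^{D/2}u$, which proves (\*\*).

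We call the event in (\*\*) *exceptional*. It is empty if $x$ is certified and $|G|=s$. Outside it, the cost is positive only in the following two situations.

- No viable label is seen. Then, for some $v$, the cell $x$ is first in all the sets $P_l\cup Q_l$. This contributes $O(u)$ to the expected cost.
- The cell is simple or mixed, with viable labels $A$ and $B\subseteq G$.

Fix such a $B$. Use the notation $T_j,Q_j,P_{jl}$, and the terms flaw and heavy, for one fixed $v\in B$. Let $S_l$ be the set of positions on the $l$-line through $x$ whose labels intersect $A\cup B$.

Call $l$ *proper* if $B$ is a label on this line. Then $S_l=P_l\cup Q_l$, and otherwise $|S_l|\ge3s$. If more than $D$ directions are improper, then $B$ is viable with probability $ue^{-\Omega(D)}$, and its contribution is negligible. So we assume that at most $D$ directions are improper.

**(IV) Mixed cells.**

(\*\*\*) *The mixed case with labels $A,B$ contributes $O(n^{0.9}\log n)u$ to the expected cost.*

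Suppose that $B$ is seen in direction $t$ and $A$ in direction $i$. Let $z$ be the first cell with label $B$ on the $t$-line, and let $p$ be the first element of $P_i$.

In a continuation with $B$ at $x$, the cells $x$ and $z$ lie in one tile. If some $P_{tl}$, $l\ne t$, had an element before $x_l$, then $B$ would also be seen in direction $l$. So the following event $\mathcal C(t,i,p)$ occurs:

- $x$ is first in $Q_l\cup P_{tl}$ for all $l\ne t$;
- $x$ is first in $P_l$ for all $l\ne i$;
- the first element of $P_i$ is $p\ne x_i$.

In particular, $p\notin P_{ti}$.

For fixed $t$, these events are disjoint and have total probability $O(u)$. We may therefore discard any $O(n^{0.9})$ values of $t$, and we discard the heavy ones. Favouring $A$ costs $O(1/n)$. It remains to show that, given $\mathcal C(t,i,p)$, this mixed case occurs with $B$ favoured with probability $O(n^{-0.1})$.

Under this conditioning the orders remain independent, and the order of the directions remains uniform. Call $l\notin\{i,t\}$ *free* if it is proper and $P_{tl}=P_l$. All but $O(D)$ directions are free.

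In a free direction, the conditioning says only that $x$ is first in $S_l$. So a given position outside $S_l$ precedes $x_l$ with probability $1/(2s+1)$. With probability at least $2^{-k}$, the set $S_l$ consists of the last $2s$ positions. In that case we call $l$ *tight*.

Call $j$ *rough* if there is $q\in Q_j$ with the following property: for more than $n^{1/2}$ directions $l\ne j$, a symbol of $A$ occurs outside $S_l$ on the $l$-line through $x[j\to q]$. Fix such a $q$ for each rough $j$.

*Case 1: more than $n^{1/2}$ directions are rough.* With probability $1-O(n^{-1/2})$, some free, tight and rough $j$ is lower than $t$ and lies in the lower half of the directions. With probability $1-\exp(-\Omega(n^{1/2}))$, for every rough $j$ the cell $y=x[j\to q]$ sees $A$ in two directions of the upper half. Suppose that both events hold, and let $Y$ be a continuation with $Y(x)=B$.

The $j$-line through $z$ is in the past of $x$. So the tile of $x$ in $Y$ has $j$th side $P_{tj}=P_j$. Since $j$ is tight, the cells before $x$ on its $j$-line exhaust the symbols outside $A\cup B$. This line has no holes in $Y$, and therefore $Y(y)=A$.

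The two cells where $y$ sees $A$, and the fourth corner of their rectangle with $y$, then have label $A$ in $Y$. These three cells are in the past of $x$. So (F2) gives $X(y)=A$, which is false. Thus this mixed case does not occur.

*Case 2: at most $n^{1/2}$ directions are rough.* Discard the rough values of $t$. Then $z$ sees $A$ in $O(n^{1/2})$ directions. Put
$$J(i,p)=\{j\ne i:\ p\notin P_{ji}\},$$
and note that $t\in J(i,p)$.

Suppose first that $|J(i,p)|\ge n^{0.6}$. Let $j\in J(i,p)$ be free. The $j$-line through $x[i\to p]$ has no holes, so $v$ occurs on it. It does not occur in $P_j$, where the label is $A$. It does not occur in $Q_j$ either, since (F1) would then give $p\in P_{ji}$. Hence, with probability $1-\exp(-\Omega(n^{0.6}))$, the cell $x[i\to p]$ sees $B$ in $\Omega(n^{0.6})$ directions, and $A$ is favoured.

It remains to treat the sets $J(i,p)$, $p\in P_i$, with fewer than $n^{0.6}$ elements. If their union has at most $n^{0.9}$ elements, discard these values of $t$.

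Otherwise, assign to each $j$ in the union a flaw $(j,l)$ such that $j$ lies in one of the small sets $J(l,p')$. Each $l$ is used $O(n^{0.6})$ times. For the given $t,i,p$, we can therefore greedily choose $\Omega(n^{0.3})$ pairwise disjoint flaws $(j,l)$ with $l$ free and $j\notin J(i,p)\cup\{i\}$.

With probability $1-O(n^{-0.1})$, all of the following hold:

- $i$ is not among the lowest $n^{0.9}$ directions;
- for $\Omega(n^{0.2})$ of the chosen flaws, $j$ is among these directions and $l$ is not;
- for one of those flaws, $x$ is not first in $P_{jl}$.

For that flaw, $x$ is not first in $P_{ji}$ either, because $p\in P_{ji}$. By (\*), the label $B$ is not viable. This proves (\*\*\*).

**(V) Simple cells.** Let $\mathcal E$ be the event that $x$ is first in every $S_l$. Let $\mathcal E_i$ be the event that $x$ is first in $S_l$ exactly for $l\ne i$. The simple case of direction $i$ with labels $A,B$ implies $\mathcal E_i$, and $\mathbb P(\mathcal E_i)=O(u)$.

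Let $a_1$ and $a_2$ count the cells with labels $A$ and $B$ before $x$ on its $i$-line. The default cost is
$$d_i=\log\frac{2s-a_1-a_2}{s-a_1}.$$
Let $i$ be proper. Along the $2s$ positions of $S_i$, the default probabilities of the true labels multiply to $\binom{2s}{s}^{-1}$, and the first of them equals $1/2$. By symmetry among these positions,
$$\mathbb E\big[d_i\mathbf 1_{\mathcal E_i}\big]=\frac h{2s}\prod_{l\ne i}|S_l|^{-1}\le hu.\tag{5}$$
At a simple cell, a correct copy costs less than $d_i$. We now bound the cost of wrong copies.

A neighbour of $x$ in a direction outside $I$ *passes* if its tile has side $P_l$ for every $l\in I$. Call the order of the directions *lucky* if the tile of every passing neighbour has side $P_l$ for all but at most $n^{0.9}$ directions $l$. The order is unlucky with probability at most $kn(1-n^{-0.1})^D$. So unlucky orders contribute $u\exp(-\Omega(n^{0.15}))$ to the expected cost.

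Call $i\notin I$ *regular* if it is proper and $P_{il}=P_l$ for all $l\in I$. Since $v$ is good, the expected number of directions that are not regular is $O(D^2)=O(n^{1/2})$. For regular $i$, the models are exactly the passing neighbours that precede $x$ and lie off its $i$-line. A copy is correct if the tile of the model has $i$th side $P_i$.

Fix a lucky order of the directions. Sample the orders of $\Sigma$ conditionally on $\mathcal E$, and let $y$ be the first passing neighbour, in the fixed enumeration, that precedes $x$. Resampling the order in direction $i$ alone, so that $x$ is not first in $S_i$, gives the distribution conditional on $\mathcal E_i$.

For every regular $i$ other than the direction of $y$, the chosen model is $y$. If $y$ does not exist, there is no model. So at most $n^{0.9}+1$ regular directions give a wrong copy. In total, wrong copies contribute $O(n^{0.9}\log n)u$.

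**(VI) Conclusion.** Since $\log w_s>nh$, each of the first three cases below gives (A).

*Case 1: $|G|<s$.* There is no label $B$, and the expected cost is $O(u)$.

*Case 2: $|G|>s$.* Then $x$ is uncertified. For each $B$, choose $v'\in G\setminus B$. Given $\mathcal E_i$, with probability $1-e^{-\Omega(n)}$ the cell $x$ sees $v'$ in some direction $j\ne i$ that is proper and is not heavy for $v'$. The cell where it is seen passes with probability $1-O(D^2/n)$. So the default is used with total probability $O(n^{1/2})u$, summed over $i$. The expected cost is $O(n^{0.9}\log n)u$.

*Case 3: $|G|=s$, and $B=G$ has an improper direction or a flaw.* If some direction is improper, then (5) is at most $\frac23hu$ for each proper $i$. The improper directions contribute $O(D)u$.

Suppose instead that all directions are proper and $(j,l)$ is a flaw. For $i\notin\{j,l\}$, consider the subevent of $\mathcal E_i$ on which:

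- $j\notin R$, and $j$ is lower than both $i$ and $l$;
- $x$ is not first in $P_{jl}$, in $P_{ji}$, or in $P_i$;
- $x_i$ precedes all of $Q_i$.

It has probability $\Omega(u)$, because $s\ge2$, $P_{jl}\not\subseteq S_l$ and $P_{ji}\cap Q_i=\emptyset$. On this subevent $d_i\ge1$, but $B$ is not viable by (\*).

In either situation, the expected cost is at most $\big(nh-\Omega(n)+O(n^{0.9}\log n)\big)u$.

*Case 4: $|G|=s$, and $B=G$ has no improper direction and no flaw.* Now $x$ is central in the pattern $K$ with sides $P_j,Q_j$ and labels $A,B$. The mixed case cannot occur, since it requires a flaw. Outside the exceptional event, and in the absence of copying,
$$c(x)\le(h+1)\mathbf 1_{\mathcal E}+\sum_id_i\mathbf 1_{\mathcal E_i}.\tag{6}$$
For every order of the directions, the right side has expectation $u\log w_s$ by (5). If $x$ is certified, there is no exceptional event and no copying, so $\mathbb Ec(x)\le u\log w_s$.

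Let $x$ be uncertified, fix a lucky order of the directions, and leave aside the exceptional event. If no neighbour with a label other than $A,B$ passes, there is no copying, and (6) applies.

If such a neighbour passes, then for every $i$ other than its direction it precedes $x$ with probability $1/(2s+1)$ given $\mathcal E_i$, independently of $d_i$. All $i\notin I$ are regular. So copying removes $\Omega(n)u$ from the expectation of (6) and adds only $O(n^{0.9}\log n)u$.

The exceptional event and the unlucky orders add at most $\varepsilon u$. This proves the cost bounds in (B).

If $x$ is deep in $K$ or $K$ is holey, then (B) holds. Otherwise apply Proposition 3. On $\mathcal A\cap\mathcal B$ the cost is zero, whereas the right side of (6) is $d_t=1$. So each order in $\mathcal A$ for which we used (6) gains $\Omega(u)$. The lucky orders with copying already gain $\Omega(n)u$. Hence
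$$\mathbb Ec(x)\le u\big(\log w_s-\Omega(n^{-r-2})+\varepsilon\big),$$
and (A) holds. ∎

## 8. Other even orders

**Theorem 2.** *Let $k=qm$, where $q\ge2$ is a power of two and $m\ge3$ is odd. Then*
$$\log Q(n,k)=m^n\log W_q+O\big(n(m/2)^n\big).$$
*In almost every $n$-quasigroup of order $k$, pairwise disjoint dyadic blocks of order $q$ cover all but a $2^{-n+o(n)}$ fraction of the cells.*

*Proof.* The product construction gives $Q(n,qm)\ge Q(n,q)^{m^n}$ [4, Proposition 1]. By Lemma 1, $\log Q(n,k)\ge m^n\log W_q-o(1)$. On the other hand, (1), (2) and Lemma 2(b) give
$$\log Q(n,k)\le m^n\log W_q+O\big(n(m/2)^n\big)-\tfrac12n^{-r_{q/2}-4}\,\mathbb Et_q.$$
This proves the formula, and shows that $\mathbb Et_q\le2^{-n+o(n)}m^n$. The second statement follows from Markov's inequality. ∎

For example,
$$\log Q(n,6)=3^n+O(n\,1.5^n),$$
$$\log Q(n,12)=6^n+3^n\big((n+1)\log3+1\big)+O(n\,1.5^n).$$
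We do not obtain an asymptotic formula for $Q(n,k)$ itself at these orders. That would require counting the possible arrangements of the blocks of order $q$. The natural next case is $k=3\cdot2^a$, since the quasigroups of order $3$ are completely known.
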